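\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\ZK}{\mathcal{Z}_{K,I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arcosh}{arcosh}

\title[Optimal lower bounds for modified zeta kernels]{Optimal lower bounds for integral operators with modified zeta function kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30B50 (primary), 30D15, 42C15, 47G10 (secondary)}

\begin{document}

\begin{abstract}
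For $K\subset\N$, the real part of $\sum_{n\in K}n^{-s}$ on the line $\Re s=1$ is the kernel of an operator on $L^2(-T,T)$. Olsen showed that this operator is bounded below precisely when $K$ has positive lower density. We find the optimal bound, with the exact constant in the exponent, uniformly in the density and in $T$. For a fixed set with counting function $Ax+o(x/\log\log x)$, $A>0$, we show that the $2T$-th root of the bound is asymptotic to $\e A\sqrt{2\pi}/(T\sqrt{\log T})$, and that $o$ cannot be replaced by $O$. For $K=\N$ we determine the bound up to a power of $T$. This closes the gap between the exponents in a frame bound estimate of Olsen and Saksman.
\end{abstract}

\maketitle

\section{Introduction}

To a set $K\subset\N$, with counting function $\pi_K$, one associates the modified zeta function
\[
\zeta_K(s)=\sum_{n\in K}\frac1{n^s},\qquad \Re s>1.
\]
Such a function need not continue past the line $\Re s=1$. To measure how much of the pole of the Riemann zeta function it retains, J.-F.~Olsen \cite{olsen10} introduced, for $I=(-T,T)$, the bounded operator
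\[
\ZK g(t)=\lim_{\delta\to0^+}\frac1\pi\int_I g(t')\Re\zeta_K(1+\delta+\im(t-t'))\,\dif t'
\]
on $L^2(I)$. When $K=\N$, the pole contributes the identity operator. Olsen's characterisation of pole-like behaviour \cite[Theorem 2]{olsen10} says that $\ZK$ is bounded below if and only if $\liminf(\pi_K(x)-\pi_K(\delta x))/x>0$ for some $\delta\in(0,1)$. Since $\pi_K(\delta x)\le\delta x$, this means that $K$ has positive lower density, or equivalently that, for some $a\in(0,1]$,
\begin{equation}\label{density}
\pi_K(x)\ge ax-1,\qquad x\ge1.
\end{equation}
The proof uses a compact perturbation argument and gives no value for the bound. Our aim is to find this value. Put
\[
\lambda_K(T)=\inf_{\|g\|=1}\|\ZK g\|,\qquad
\Lambda(a,T)=\inf\{\lambda_K(T):K\text{ satisfies \eqref{density}}\}.
\]

In Theorem \ref{main}, we show that, as $T+1/a\to\infty$ in any manner,
\[
-\log\Lambda(a,T)\sim M\Big(2T\log^+T,\ \max_{m=0,1,2,\dots}(2m+1)\Big(\log\frac1a-\frac{\pi m}T\Big)\Big).
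\]
Here $M$ is a homogeneous function, defined by a linear integral equation, with $M(b,0)=b$ and $M(0,h)=h$. In particular, on a fixed interval the optimal bound is
\[
\Lambda(a,T)=\exp\Big(-(1+o(1))\frac{|I|}{4\pi}\log^2a\Big),\qquad a\to0.
\]

We then fix the set and let the interval grow. Theorem \ref{fixed} shows that $-\log\lambda_K(T)=2T\log T+O(T\log\log T)$ for every $K$ of positive lower density. It gives the second term when $K$ has a density $A$, and the third when $\pi_K(x)=Ax+o(x/\log\log x)$. In the last case,
\[
\lambda_K(T)^{1/(2T)}\sim\frac{\e A\sqrt{2\pi}}{T\sqrt{\log T}}.
\]
When $\pi_K(x)=Ax+O(1)$, Theorem \ref{bounded} determines $\lambda_K(T)$ up to a factor $T^{O(1)}$. Theorem \ref{examples} shows that the second term is not universal among sets of positive lower density, and that the third is not determined by $A$ if the remainder is only $O(x/\log\log x)$.

The closest earlier quantitative result is due to Olsen and E.~Saksman \cite[Theorem 1]{os}. It concerns $K=\N$ and, in our notation (see section \ref{concluding}), reads
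\begin{equation}\label{osbound}
\frac{\log\pi}\pi-o(1)\le\frac{-\log\lambda_\N(T)}{|I|\log|I|}\le\frac{6\log2}\pi+o(1).
\end{equation}
The two constants are about $0.36$ and $1.32$; by our results the limit is $1$. Qualitative extensions of \cite{olsen10} to weighted sums appear in \cite{olsen11,olsen20}. In \cite{olsen10}, $\ZK$ is written as a truncated Fourier multiplier plus a compact operator. O.~Kovrijkine's form of the Logvinenko--Sereda theorem \cite{kovrijkine} bounds the multiplier from below by $\exp(-C_I\log^2a)$ for small $a$, but it does not give the sharp $C_I$ or account for the compact term. Our extremal sets are periodic on the logarithmic scale, in analogy with the solution by A.~E.~Fryntov \cite{fryntov} and A.~Baernstein \cite{baernstein} of an extremal problem for subharmonic functions bounded on relatively dense sets. The potential used in sections \ref{sec fixed} and \ref{sec bounded} is modelled on E.~A.~Rakhmanov's constrained equilibrium problem \cite{rakhmanov}, and writing it as a superposition follows an idea of V.~S.~Buyarov and Rakhmanov \cite{br}.

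Theorem \ref{main} is stated in section \ref{sec main}, and its two halves are proved in sections \ref{sec below} and \ref{sec sets}. Sections \ref{sec fixed}, \ref{sec bounded} and \ref{sec examples} contain theorems \ref{fixed}, \ref{bounded} and \ref{examples}. Section \ref{concluding} gives an application to Hardy spaces of Dirichlet series.

\section{The optimal lower norm bound for a given density}\label{sec main}

We write $f\lesssim g$ for $f\le Cg$, $f\simeq g$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$. The complex variable is $z=x+\im y$, the Poisson kernel is $P_y(x)=y/(\pi(x^2+y^2))$, and $\sinc z=(\sin z)/z$.

For $T>0$ and $R\ge0$, set
\[
\kappa(T,R)=\max_{m=0,1,2,\dots}(2m+1)\Big(R-\frac{\pi m}T\Big).
\]
This is non-decreasing in both variables, and
\begin{equation}\label{kappa}
\kappa(T,R)=R\,\kappa_0(TR),\qquad \kappa_0(\theta)=\frac\theta{2\pi}+O(1),
\end{equation}
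where $\kappa_0\ge1$ is continuous and equals $1$ on $[0,3\pi/2]$. For $b\ge0$ and $h>0$, let $\chi_b$ be the indicator function of $[-b,b]$, and let $V=V_{b,h}$ be the bounded solution on $\R$ of
\begin{equation}\label{V}
V=h+k_h*(\chi_bV),\qquad k_h=\frac1h\int_0^\infty\e^{-y/h}P_y\,\dif y.
\end{equation}
The map $V\mapsto k_h*(\chi_bV)$ has norm $\int_{-b}^bk_h<1$ on $L^\infty(\R)$, so the solution is unique and is given by a Neumann series. Define
\[
M(b,h)=V_{b,h}(0),\qquad M(b,0)=b.
\]
Then $M$ is homogeneous of degree one, and $M(0,h)=h$.

\begin{theorem}\label{main}
We have $\Lambda(a,T)>0$ for all $a\in(0,1]$ and $T>0$. As $T+1/a\to\infty$,
\[
-\log\Lambda(a,T)\sim M\big(2T\log^+T,\ \kappa(T,\log(1/a))\big).
\]
\end{theorem}

No relation between $a$ and $T$ is assumed. The following special cases are immediate from \eqref{kappa} and Lemma \ref{M lemma} below.

\begin{corollary}
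For fixed $I$, we have $-\log\Lambda(a,T)\sim(4\pi)^{-1}|I|\log^2a$ as $a\to0$. For fixed $a$, we have $-\log\Lambda(a,T)\sim|I|\log|I|$ as $T\to\infty$. If $a\to0$ and $T\log(1/a)\to\theta<\infty$, then $\Lambda(a,T)=a^{\kappa_0(\theta)+o(1)}$.
\end{corollary}

We first construct the harmonic functions needed in the proof. On the domain $\Omega_b=\C\setminus\{x\in\R:|x|\ge b\}$, let $g_b(z)=\sqrt{b^2-z^2}$ be the branch with positive real part. Then
\begin{equation}\label{g}
\Re g_b(z)=|y|+P_{|y|}*\sqrt{(b^2-x^2)^+}.
\end{equation}
On the upper side of $\R$, the derivative $\partial_y\Re g_b$ is $0$ for $|x|<b$ and $|x|/\sqrt{x^2-b^2}$ for $|x|>b$. By a \emph{barrier of type $\tau$} we mean a harmonic function $\Psi$ in the upper half-plane which is $C^1$ up to $\R$ and for which $\Psi-\tau y$ is bounded.

\begin{lemma}\label{B lemma}
For $b,h>0$, put $d=\sqrt{2bh}$ and
\[
B_{b,h}=2h+\Re\big(g_b+\psi\circ g_b\big),\qquad\psi(\zeta)=2d\int_0^1\frac{\dif s}{1+s\zeta/d}.
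\]
Then $B=B_{b,h}$ is a barrier of type $1$ with bounded gradient. On $\R$,
\begin{equation}\label{B1}
h|\nabla B|\le B\le b+2h+4h\log\big(1+\sqrt{b/(2h)}\big).
\end{equation}
Moreover, $B_y(x)=0$ for $|x|\le b$, and
\begin{equation}\label{B2}
B_y(x)\le\frac{|x|}{\sqrt{x^2-b^2}}\Big(1+\Big(\frac h{|x|-b}\Big)^{1/4}\Big),\qquad|x|>b.
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi'(0)=-1$. For $\Re\zeta\ge0$, differentiation under the integral gives $|\psi'(\zeta)|\le\min(1,d/|\zeta|)$ and $|\psi''(\zeta)|\le2/d$. Write $g=g_b$. The derivative of $g+\psi\circ g$ is $-z(1+\psi'(g))/g$. It is therefore continuous up to $\R$, it is real on $[-b,b]$, and
\[
|\nabla B|\le\frac{2|z|}{\max(d,|g|)}\le2+\frac{2b}{\max(d,|g|)}.
\]
The integrand defining $\psi$ has positive real part, which is at least $1/2$ when $s|\zeta|\le d$. Hence $\Re\psi(g)\ge2bh/\max(d,|g|)$, and the first inequality of \eqref{B1} follows. On $\R$, the value $g$ is imaginary or lies in $[0,b]$. Since $|\psi|\le\psi(0)$ and $\zeta+\psi(\zeta)$ increases on $[0,b]$, we get $B\le2h+b+\psi(b)$, which is the second inequality. Finally, \eqref{B2} follows from the bound for $\psi'$, because $d^2/|g|^2\le h/(|x|-b)$ for $|x|>b$.
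\end{proof}

\begin{lemma}\label{M lemma}
The function $V=V_{b,h}$ is continuous, even, non-increasing on $[0,\infty)$, and at least $h$. Its extension $V(z)=|y|+(P_{|y|}*V)(x)$ satisfies
\begin{equation}\label{Vy}
hV_y=P_y*\big((1-\chi_b)V\big),\qquad y>0.
\end{equation}
Furthermore,
\begin{equation}\label{M bounds}
b+h\le M(b,h)\le b+2h+4h\log\big(1+\sqrt{b/(2h)}\big),
\end{equation}
and $M(b',h')\sim M(b,h)\simeq b+h$ whenever $|b-b'|+|h-h'|=o(b+h)$.
\end{lemma}

\begin{proof}
The first assertions follow from the Neumann series, since convolution preserves the class of symmetric decreasing functions. By \eqref{V},
\[
V(x+\im y)=y+h+\frac1h\int_0^\infty\e^{-s/h}\big(P_{y+s}*(\chi_bV)\big)(x)\,\dif s.
\]
Differentiating in $y$ and integrating by parts gives \eqref{Vy}.

Let $b>0$, and let $\Psi$ be $B_{b,h}$ or $h+\Re g_b$. Then $\Psi-h\Psi_y-y$ is the Poisson integral of its boundary values, so on $\R$ we have
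\[
\Psi(x)=\frac1h\int_0^\infty\e^{-y/h}(\Psi-h\Psi_y)(x+\im y)\,\dif y=h+\big(k_h*(\Psi-h\Psi_y)\big)(x).
\]
In the first case $\Psi-h\Psi_y\ge\chi_b\Psi$, and in the second the reverse inequality holds. Iteration yields $h+\Re g_b\le V\le B_{b,h}$, and thus \eqref{M bounds}. The Neumann series shows that $M(\cdot,1)$ is continuous on $[0,\infty)$, and $M(b,1)/b\to1$ as $b\to\infty$ by \eqref{M bounds}. So $M$ is continuous and positive on the closed segment $b+h=1$. The last assertion follows by homogeneity.
\end{proof}

\section{Bounding $\ZK$ from below}\label{sec below}

Let $\PW_T$ be the Paley--Wiener space of entire functions of exponential type at most $T$ which belong to $L^2(\R)$, and set
\[
\mu_K=\sum_{n\in K}\frac{\delta_{\log n}+\delta_{-\log n}}n.
\]
Expanding the Dirichlet series, as in \cite[section 2]{olsen10}, gives $\langle\ZK g,g\rangle=\int|\hat g|^2\dif\mu_K$, where $\hat g$ is the unitary Fourier transform. Thus $\ZK\ge0$ and
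\[
\lambda_K(T)=\inf\Big\{\int|f|^2\dif\mu_K:f\in\PW_T,\ \|f\|_2=1\Big\}.
\]
In particular, $\lambda_K(T)$ increases with $K$ and decreases with $T$.

Let $\mathcal R_\tau$ be the set of non-zero $F\in\PW_\tau$ which are real on $\R$, have only real zeros, and satisfy $\int|F|^2\dif\mu_K\le1$. We start by reducing the problem to a uniform bound on this set. The multiplier at the end of the proof is a familiar device from sampling theory; see \cite{ou}. For the classical facts on entire and subharmonic functions used below, see \cite{levin}.

\begin{lemma}\label{reduction}
If $\log|F|\le U$ on $\R$ for all $F\in\mathcal R_\tau$, then $\lambda_K(T)\ge\pi^{-1}(\tau-T)\e^{-2U}$ for $T<\tau$.
\end{lemma}

\begin{proof}
Let $G\in\PW_\tau$ and $\xi\in\R$, with $G(\xi)\ne0$. In the Hadamard factorisation $G(\xi+z)=G(\xi)\e^{\alpha z}\prod(1-c_jz)\e^{c_jz}$, replace $G(\xi)$ by its modulus, and $\alpha$ and the $c_j$ by their real parts. This defines a real entire function $F(\xi+z)$ of order at most one with real zeros, such that $|F|\le|G|$ on $\R$ with equality at $\xi$. By Jensen's formula, $\mathcal N(r)=\sum\log^+(r|c_j|)\le2\tau r/\pi+O(1)$. Hence
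\[
\log\Big|\frac{F(\xi+\im y)}{F(\xi)}\Big|\le\frac12\sum_j\log(1+y^2|c_j|^2)=\int_0^\infty\frac{2y^2r\mathcal N(r)}{(r^2+y^2)^2}\dif r\le\tau|y|+O(1).
\]
By the Phragm\'en--Lindel\"of principle in quadrants, $F\in\PW_\tau$. The hypothesis, applied to multiples of $F$, gives $|G(\xi)|^2\le\e^{2U}\int|G|^2\dif\mu_K$. For $f\in\PW_T$, take $G(z)=f(z)\sinc((\tau-T)(z-\xi))$ and integrate over $\xi$.
\end{proof}

In the next three lemmas, $F\in\mathcal R_\tau$, $u=\log|F|$, and $z_0=x_0+\im Y$ with $Y>0$. The Hadamard factorisation gives
\begin{equation}\label{q}
q:=u_y(z_0)=\sum_t\frac Y{|z_0-t|^2}>0,
\end{equation}
where $t$ runs through the zeros of $F$, always counted with multiplicity.

\begin{lemma}\label{touch}
Given a barrier $\Psi$ of type $\tau$ and $Y>0$, there is $x_0\in\R$ such that
\[
0<q\le\Psi_y(x_0),\qquad|\nabla u(z_0)|\le|\nabla\Psi(x_0)|,
\]
and $\sup_\R u\le\sup_\R\Psi+u(z_0)-\Psi(x_0)$.
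\end{lemma}

\begin{proof}
The harmonic function $u(z+\im Y)-\Psi(z)$ is bounded above in the upper half-plane, and tends to $-\infty$ along $\R$. It therefore attains its supremum over the closed half-plane at some $x_0\in\R$. There $u_x(z_0)=\Psi_x(x_0)$ and $u_y(z_0)\le\Psi_y(x_0)$. It remains to note that $u(x)\le u(x+\im Y)$.
\end{proof}

The task is now to bound $u(z_0)$ by its gradient. We record two consequences of \eqref{q}, for a parameter $N\ge2$. First,
\begin{equation}\label{count}
\#\{t:|t-z_0|\le4NY\}\le16N^2Yq.
\end{equation}
Second, if $[x_0-NY/2,x_0+NY/2]$ is covered by finitely many disjoint intervals of length at most $2Y/N$, then one of them, $\Delta$, satisfies
\begin{equation}\label{pigeon}
\#\{t\in\Delta\}\le(1+C/N)\,q|\Delta|/\pi.
\end{equation}
Indeed, the kernel in \eqref{q} varies by a factor of at most $\e^{2/N}$ on each interval, and its integral over their union is at least $\pi-4/N$.

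Call $n\in K$ \emph{free} if its cell $(\log(n-\frac12),\log(n+\frac12))$ contains no zero of $F$. Each zero lies in at most one cell.

\begin{lemma}\label{local}
Let $J\subset[x_0-NY,x_0+NY]$ be an interval of length $\delta\le Y$. Let $m$ be the number of zeros within distance $\delta$ of $J$, and let $\omega$ be the sum of $1/n$ over the free $n$ with $\log n\in J$. If $\omega>0$, then, with an absolute constant $C$,
\[
u(z_0)\le\frac12\log\frac1\omega+m\log^+\frac\delta\omega+CN^3Y\log\frac{2Y}\delta\,|\nabla u(z_0)|.
\]
\end{lemma}

\begin{proof}
Let $s\in J$ and $w=s-z_0$, so that $|w|\le2NY$. Then
\[
u(z_0)-u(s)=-\Re\frac{wF'(z_0)}{F(z_0)}+\sum_t\Big(\log\Big|\frac{z_0-t}{s-t}\Big|+\Re\frac w{z_0-t}\Big).
\]
The terms with $|t-z_0|>4NY$ are $O(|w|^2/|z_0-t|^2)$, so their sum is $O(N^2Yq)$. Each remaining term is at most $\log^+(\delta/|s-t|)+\log(4NY/\delta)+2N$. By \eqref{count},
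\[
u(z_0)\le u(s)+\sum_t\log^+\frac\delta{|s-t|}+CN^3Y\log\frac{2Y}\delta\,|\nabla u(z_0)|.
\]
We average this over the points $s=\log n\in J$ with $n$ free, using the weights $1/(n\omega)$. By concavity of the logarithm, the average of $u(s)$ is at most $\frac12\log(1/\omega)$.

If $n$ is free and $|\log n-t|\le r$ for a zero $t$, then $r\ge1/(3n)$, and the cell of $n$ lies in $[t-4r,t+4r]$. The cell has length at least $1/n$, so the sum of $1/n$ over such $n$ is at most $8r$. Hence the average of $\log^+(\delta/|s-t|)$ is at most
\[
\int_0^\delta\min\Big(1,\frac{8r}\omega\Big)\frac{\dif r}r\le\log^+\frac\delta\omega+C.
\]
At most $m$ zeros contribute, and $Cm$ is absorbed in the error term by \eqref{count}.
\end{proof}

The density condition enters in the next lemma. It forces a long sparse stretch of $K$ to be preceded by a short stretch of large mass.

\begin{lemma}\label{pointwise}
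Let $K$ satisfy \eqref{density} with $a=\e^{-R}$, where $R$ exceeds an absolute constant. If $Y=R^{9/8}$ and $|x_0|\ge\log(1+q)+3R^{5/4}$, then
\[
2u(z_0)\le\kappa\big((1+CR^{-1/8})q,\ R+C\log R\big)+CR^{3/2}\log R\,|\nabla u(z_0)|,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By symmetry we may take $x_0>0$. Put $N=R^{1/8}$ and $R_1=\lceil R\rceil+1$. Let $x_0-NY/2-1\le\xi\le x_0+NY$. Then $\e^{\xi-R}\ge(1+q)\exp(R^{5/4})$. By \eqref{density}, the number of $n\in K$ with $\log n\in(\xi-R_1,\xi]$ is at least
\[
\e^{\xi-R}-1-\e^{\xi-R_1}\ge\tfrac12\e^{\xi-R}.
\]
So, for some integer $0\le s<R_1$, the interval $J=(\xi-s-1,\xi-s]$ accounts for at least $\e^{\xi-R}/(2R_1)$ of them. By \eqref{count}, at least half of these are free. Consequently $\omega\ge\e^{s-R}/(4R_1)$ for this $J$.

The interval $\Delta=(\xi-s-3,\xi+1]$ has length $s+4\le2Y/N$, and it contains all points within distance $1$ of $J$. With $R'=R+4+\log(4R_1)$, we have $\log^+(1/\omega)\le R'-|\Delta|$. If $\Delta$ contains $m$ zeros, Lemma \ref{local} with $\delta=1$ gives
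\[
2u(z_0)\le(2m+1)(R'-|\Delta|)+CR^{3/2}\log R\,|\nabla u(z_0)|.
\]

Start from $\xi=x_0+NY$, and repeat the construction with $\xi-s-4$ in place of $\xi$ for as long as this is in the allowed range. The resulting intervals $\Delta$ are adjacent, and they cover $[x_0-NY/2,x_0+NY/2]$. By \eqref{pigeon}, one of them has $|\Delta|\ge\pi m/((1+C/N)q)$. The lemma follows from the definition of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first half]
Write $R=\log(1/a)$ and
\[
\mathcal E=M(2T\log^+T,\kappa(T,R))\simeq T\log^+T+R+TR^2.
\]
We show that $-\log\Lambda\le(1+o(1))\mathcal E$. By monotonicity, this also gives $\Lambda>0$ for all $a$ and $T$.

We argue along a sequence of parameters, and pass to subsequences freely. If $R$ is bounded, then $T\to\infty$, and we replace $R$ by $\log\log T$. If $TR<1$, we replace $T$ by $1/R$. Neither change increases $\Lambda$, and each changes $\mathcal E$ by a factor $1+o(1)$. So assume that $R\to\infty$ and $TR\ge1$. Set
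\begin{gather*}
\tau=T(1+1/R),\qquad h=\frac{\kappa(T,R)}{2T}\simeq R^2,\qquad H=\log^+T+h,\\
w=HR^{-1/4},\qquad b=\log^+T+2w.
\end{gather*}
By Lemma \ref{M lemma}, $2\tau M(b,h)\sim\mathcal E\simeq TH$.

Take a smooth $\varphi\ge0$ supported in $[-w,w]$, with integral $1$ and $\|\varphi'\|_1\lesssim1/w$. The function $\Psi=\tau\,\varphi*V_{b,h}$, with convolution in $x$, is a barrier of type $\tau$. By Lemma \ref{M lemma}, on $\R$ we have
\[
\tau h\le\Psi\le\tau M(b,h),\qquad0\le\Psi_y\le\Psi/h,\qquad|\Psi_x|\lesssim TR^{1/4},
\]
and $\Psi_y(x)=0$ for $|x|\le b-w$.

Let $K$ satisfy \eqref{density}, let $F\in\mathcal R_\tau$, and choose $x_0$ by Lemma \ref{touch} with $Y=R^{9/8}$. Then $|x_0|>\log^+T+w$ and $q\lesssim TH/R^2$. Since $w\gtrsim H^{7/8}$ and $R^{5/4}\lesssim H^{5/8}$, Lemma \ref{pointwise} applies. Its last term is at most
\[
CR^{3/2}\log R\,(TR^{1/4}+TH/R^2)=o(TH).
\]
Put $\vartheta=\Psi(x_0)/(Th)\ge1$, so that $q\le\vartheta T$. We claim that
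\[
\kappa\big((1+o(1))\vartheta T,(1+o(1))R\big)\sim\vartheta\kappa(T,R)=2\Psi(x_0).
\]
If $TR\to\infty$, this follows from \eqref{kappa}. If $TR$ is bounded, then $T\to0$, so $b=o(h)$ and $\vartheta\to1$, and the claim follows from the continuity of $\kappa_0$.

Thus $u(z_0)\le\Psi(x_0)+o(TH)$. By Lemma \ref{touch}, $2\sup_\R u\le(1+o(1))\mathcal E$, uniformly in $K$ and $F$. Since $\tau-T\ge R^{-2}$ and $\mathcal E\gtrsim R$, Lemma \ref{reduction} gives the required estimate.
\end{proof}

\section{Sets for which the bound is attained}\label{sec sets}

We build test functions from potentials. Let $\mathcal P_\tau$ be the class of subharmonic functions $v$ on $\C$ which are harmonic off $\R$, finite at $0$, and satisfy $v(-z)=v(\bar z)=v(z)\le\tau|y|+O(1)$. By the Hadamard representation,
\[
v(z)=v(0)+\int_0^\infty\log|1-z^2/t^2|\,\dif\nu(t),
\]
where $\nu$ is the Riesz measure of $v$ on $(0,\infty)$. We write $\nu(t)=\nu((0,t])$. The density of its absolutely continuous part is $v_y(t+\im0)/\pi$.

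Let $\Gamma$ be a sequence of positive numbers, with repetitions allowed, whose counting function satisfies
\begin{equation}\label{discrepancy}
|n_\Gamma(t)-\nu(t)|\le D,\qquad t>0,
\end{equation}
for some $D\in\N$. Put $S(z)=\prod_{\gamma\in\Gamma}(1-z^2/\gamma^2)$. Both $v$ and $|S|$ increase with $|y|$.

\begin{lemma}\label{atom}
The function $\phi=\log|S|-v$ satisfies
\[
|\phi(z)-\phi(w)|\le7D\log(2+|z-w|/Y),\qquad\Im z,\Im w\ge Y>0.
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
|\nabla\phi(z)|=\Big|\int_0^\infty(n_\Gamma(t)-\nu(t))\Big(\frac1{(z-t)^2}-\frac1{(z+t)^2}\Big)\dif t\Big|\le\frac{\pi D}y.
\]
The distance from $z$ to $w$ in the hyperbolic metric $|\dif z|/y$ is at most $\log(2+|z-w|^2/Y^2)$.
\end{proof}

\begin{lemma}\label{test}
Let $v\in\mathcal P_\tau$ and $\Gamma$ satisfy \eqref{discrepancy}. Let $Y,\eta\in(0,1]$ and $T\ge\max(2,\tau+9D\eta)$. Suppose that
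\[
v(\log n+\im Y)\le W+\sum_{\gamma\in\Gamma}\log^+\frac Y{|\log n-\gamma|},\qquad n\in K\setminus\{1\},
\]
where the right-hand side is $+\infty$ if $\log n\in\Gamma$. Then, with an absolute constant $C$,
\[
-\tfrac12\log\lambda_K(T)\ge v(0)-W-TY-CD\log\frac2{\eta Y}-\log T.
\]
\end{lemma}

\begin{proof}
Choose $c>0$ with $c|S(\im Y)|=\e^{v(\im Y)}$, and consider the odd function
\[
f(z)=cS(z)\sin(\eta z)\sinc^{8D}(\eta z).
\]
By Lemma \ref{atom}, it has exponential type at most $T$, and for real $x$,
\[
|f(x)|\le\Big(\frac C{\eta Y}\Big)^{7D}\frac{\e^{v(x+\im Y)}}{1+\eta|x|}\prod_{\gamma\in\Gamma}\min\Big(1,\frac{|x-\gamma|}Y\Big).
\]
Here the product is an upper bound for $|S(x)/S(x+\im Y)|$. Thus $f\in\PW_T$. As $\mu_\N$ has uniformly bounded mass on unit intervals,
\[
\int|f|^2\dif\mu_K\lesssim\eta^{-1}\Big(\frac C{\eta Y}\Big)^{14D}\e^{2W}.
\]
On the other hand, $\eta Y\e^{v(0)}\le|f(\im Y)|\le\sqrt{T/\pi}\,\e^{TY}\|f\|_2$.
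\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, second half]
We show that $-\log\Lambda\ge(1-o(1))\mathcal E$. Given $\ell\ge1$ with $\omega:=4\e^{\ell-R}\le1$, let $j_0$ be the largest integer with $\e^{j_0\ell}\le\e^R/2$, and put
\[
K_\ell=\N\cap\bigcup_{j\ge j_0}\big[\e^{j\ell},(1+\omega)\e^{j\ell}\big].
\]
The $j$-th interval has length $4a\e^{(j+1)\ell}\ge2$, and the number of integers in it is between half and twice its length. So $\pi_{K_\ell}(x)\ge ax$ for $2\e^{j\ell}\le x\le2\e^{(j+1)\ell}$ and $j\ge j_0$. Since \eqref{density} is trivial for $x\le1/a$, it holds for $K_\ell$. On the positive axis, $\mu_{K_\ell}$ is carried by the intervals $[j\ell,j\ell+\omega]$, each of which has mass at most $2\omega$.

After passing to a subsequence, we are in one of three cases.

\emph{Case 1: $T\log^+T=o(\kappa)$.} Then $R\to\infty$ and $\mathcal E\sim\kappa$. Let $m$ attain the maximum in $\kappa=\kappa(T,R)$. Comparison with $m-1$ shows that $\pi m/T\le2R/3$, and hence $2m+1\le3\kappa/R$. Take $\ell=\pi m/T+1$. For small $\eta$, the function $f(z)=\sin^m(\pi z/\ell)\sinc(\eta z)$ lies in $\PW_T$, and
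\[
\eta\int|f|^2\dif\mu_{K_\ell}\lesssim\omega(\pi\omega)^{2m},\qquad\lim_{\eta\to0}\eta\|f\|_2^2=\frac\pi{4^m}\binom{2m}m.
\]
Therefore $\Lambda\le(C\omega)^{2m+1}$, and so $-\log\Lambda\ge\kappa-O(\kappa/R)$.

\emph{Case 2: $T\log^+T\simeq\kappa$.} Then $T\to\infty$, $R^2\simeq\log T$ and $\kappa\sim TR^2/(2\pi)$. Take
\[
\ell=\frac R2,\quad h=\frac{R^2}{4\pi},\quad b=\log T-R,\quad\tau=T(1-R^{-1/2}),\quad v=\tau V_{b,h}.
\]
By Lemma \ref{M lemma}, $v\in\mathcal P_\tau$, $2v(0)\sim\mathcal E\simeq TR^2$, and $\nu$ has the density $(1-\chi_b)v/(\pi h)=O(T)$. Let $\Gamma$ consist of the points $\log n$ for $2\le n\le T$, together with the points $j\ell$ taken
\[
m_j=\lfloor\nu(j\ell)\rfloor-\lfloor\nu((j-1)\ell)\rfloor
\]
times. Then \eqref{discrepancy} holds with $D\simeq TR$.

If $n\in K_\ell$ and $n>T$, then $x=\log n$ lies in some $[j\ell,j\ell+\omega]$ with $(j-1)\ell\ge b$. Since $v$ decreases on $[0,\infty)$,
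\[
m_j\log\frac1\omega\ge\Big(\frac{\ell v(x)}{\pi h}-1\Big)\Big(\frac R2-\log4\Big)=v(x)-O(TR).
\]
Also $v(x+\im)\le v(x)+O(T)$ by \eqref{Vy}. Lemma \ref{test} applies to $K_\ell$ with $Y=1$, $\eta=R^{-2}$ and $W=O(TR)$. It gives $-\log\Lambda\ge2v(0)-O(TR\log R)\sim\mathcal E$.

\emph{Case 3: $\kappa=o(T\log^+T)$.} Then $T\to\infty$ and $\mathcal E\sim2T\log T$. The set $K=\N$ gives the required bound, by \eqref{Phi} and \eqref{lower} below. Their proofs do not use Theorem \ref{main}.
\end{proof}

\section{The lower norm bound for a fixed set on long intervals}\label{sec fixed}

\begin{theorem}\label{fixed}
Let $K\subset\N$ have positive lower density, and let $T\to\infty$.
\begin{itemize}
\item[(a)] We have $-\log\lambda_K(T)-2T\log T\simeq T\log\log T$.
\item[(b)] If $\pi_K(x)\sim Ax$, then $-\log\lambda_K(T)-2T\log T\sim T\log\log T$.
\item[(c)] If $\pi_K(x)=Ax+o(x/\log\log x)$, then
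\[
\lambda_K(T)^{1/(2T)}\sim\frac{\e A\sqrt{2\pi}}{T\sqrt{\log T}}.
\]
\end{itemize}
\end{theorem}

From now on, constants may depend on $K$. For $A>0$, define
\[
Q_A(r)=2A\int_0^{\pi/2}\e^{r\sin\theta}\dif\theta,\qquad\Phi_A(T)=\int_0^\infty(T-Q_A(r))^+\dif r.
\]
We give the measure $\dif Q_A$ on $[0,\infty)$ the atom $Q_A(0)=\pi A$ at the origin. If $Q_A(b)=T$, then
\[
\Phi_A(T)=Tb-\int_0^bQ_A(r)\,\dif r=\int_{[0,b]}r\,\dif Q_A(r),\qquad\Phi_A'(T)=b.
\]
By Laplace's method, $\int_0^rQ_A\sim Q_A(r)\sim A\e^r\sqrt{2\pi/r}$. Hence $\e^b\sim T\sqrt{\log T}/(A\sqrt{2\pi})$ and
\begin{equation}\label{Phi}
\Phi_A(T)=T\big(\log T+\tfrac12\log\log T-\log(\e A\sqrt{2\pi})+o(1)\big).
\end{equation}
The function $Q_A$ is chosen to solve the Abel equation
\begin{equation}\label{abel}
\int_{[0,x)}\frac{x\,\dif Q_A(r)}{\sqrt{x^2-r^2}}=\pi A\e^x,\qquad x>0.
\end{equation}
To check this, expand in power series, and use that the integrals $W_k=\int_0^{\pi/2}\sin^k\theta\,\dif\theta$ satisfy $kW_kW_{k-1}=\pi/2$.

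\begin{lemma}\label{green}
Let $\pi_K(x)\sim Ax$ with $A>0$. For large $\tau$, there are $b\lesssim\log\tau$ and $v\in\mathcal P_\tau$ such that $v\le\tau\Re g_b$, the measure $\nu$ has a unit atom at every $\log n\in(0,b)$ with $n\in K$, and
\[
v(0)\ge\Phi_A(\tau)-o(\tau).
\]
If $\pi_K(x)=Ax+O(1)$, then $o(\tau)$ may be replaced by $O(\log\tau)$.
\end{lemma}

\begin{proof}
We may assume that $1\notin K$. Put
\[
G(r)=2\sum_{n\in K,\ n<\e^r}\arcosh\frac r{\log n}=2\int_0^r\frac{r\,\pi_K(\e^t)}{t\sqrt{r^2-t^2}}\,\dif t.
\]
If $\pi_K(\e^t)$ is replaced by $A(\e^t-1)$, the right-hand side becomes
\[
2A\int_0^r\e^t\arcosh(r/t)\,\dif t=\int_0^rQ_A(t)\,\dif t.
\]
Thus $G(r)\sim\int_0^rQ_A$, and the difference is $O(\log r)$ under the stronger hypothesis. Let $b$ maximise $\tau r-G(r)$. Then $G(b)\le\tau b$, so $b\lesssim\log\tau$. Evaluating at $r=Q_A^{-1}(\tau)$, we see that the maximum satisfies the lower bounds claimed for $v(0)$. The left derivative at $b$ is non-negative, that is,
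\[
\sum\frac2{c_n}\le\tau,\qquad c_n=\sqrt{b^2-\log^2n},
\]
where sums run over $n\in K$ with $n<\e^b$. Define
\[
v=\tau\Re g_b+\sum\log\Big|\frac{g_b-c_n}{g_b+c_n}\Big|.
\]
Then $v\le\tau\Re g_b$ and $v(0)=\tau b-G(b)$. In $\Omega_b$, the function $v$ is harmonic apart from unit logarithmic singularities at the points $\pm\log n$. It vanishes continuously on the two slits, and for $|x|>b$,
\[
v_y(x+\im0)=\frac{|x|}{\sqrt{x^2-b^2}}\Big(\tau-\sum\frac{2c_n}{c_n^2+x^2-b^2}\Big)\ge0.
\]
So $v$ is subharmonic in $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
\emph{Lower estimates for $-\log\lambda_K$.} Suppose that $\pi_K(x)\sim Ax$. Take $v$ from Lemma \ref{green} with $\tau=T-9$, and put $Y=T^{-3}$. By \eqref{g}, for $|x|\ge b$,
\begin{equation}\label{small}
v(x+\im Y)\le\tau\Re g_b(b+\im Y)\le\tau\sqrt{2bY+Y^2}=o(1).
\end{equation}
Define $\Gamma$ by $n_\Gamma=\lfloor\nu\rfloor$. It contains every unit atom of $\nu$, so Lemma \ref{test} applies with $D=\eta=W=1$. We obtain
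\begin{equation}\label{lower}
-\log\lambda_K(T)\ge2\Phi_A(T)-o(T),
\end{equation}
with $O(\log T)$ in place of $o(T)$ when $\pi_K(x)=Ax+O(1)$. Together with \eqref{Phi} and $\lambda_K\le\lambda_\N$, this gives one half of each of (a), (b) and (c).

\emph{The upper estimate in (a).} Fix a large $R$ such that \eqref{density} holds with $a=\e^{-R}$, and put $\tau=T+1$. By \eqref{kappa}, there is a constant $h=h(R)$ such that the conclusion of Lemma \ref{pointwise} implies $u(z_0)\le h+h|\nabla u(z_0)|$. For $F\in\mathcal R_\tau$, apply Lemma \ref{touch} with $Y=R^{9/8}$ and
\[
\Psi=\tau B_{b,h},\qquad b=\log T+2\log\log T.
\]
By Lemma \ref{B lemma}, $|x_0|>b$ and $q\lesssim T\log T$. So Lemma \ref{pointwise} applies for large $T$, and $u(z_0)\le h+\Psi(x_0)$ by \eqref{B1}. Hence $\sup_\R u\le\tau(b+O(\log b))$, and Lemma \ref{reduction} finishes the proof of (a).

\emph{The upper estimates in (b) and (c).} Keep $\tau=T+1$, and put
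\[
\varepsilon=\frac1{\log T}+\sup_{x\ge\sqrt T}\Big|\frac{\pi_K(x)}x-A\Big|,\qquad b_0=\tfrac23\log T.
\]
Fix $\eta\in(0,1/8)$ and then a large integer $N=N(\eta,A)$. Let $\delta=N\varepsilon$ and $Y=N\delta$, so that $NY\to0$. We claim that, for large $T$ and $F\in\mathcal R_\tau$, the conditions
\begin{equation}\label{conditions}
|x_0|\ge b_0,\qquad q\le(1-3\eta)\pi A\e^{|x_0|}
\end{equation}
imply
\begin{equation}\label{robin}
u(z_0)\le\log\log T+h|\nabla u(z_0)|,\qquad h=C_\eta\varepsilon.
\end{equation}
To see this, take $x_0>0$ and divide $(x_0-NY,x_0+NY]$ into intervals of length $\delta$. By \eqref{pigeon}, one of them, $J$, contains at most $(1-2\eta)A\delta\e^{x_0}$ zeros. The number of $n\in K$ with $\log n\in J$ is at least
\[
(A-2/N-o(1))\,\delta\e^{x_0}\ge(1-\eta)A\delta\e^{x_0}+2.
\]
At most two of their cells are not contained in $J$. So at least $\eta A\delta\e^{x_0}$ of these integers are free, and $\omega\ge\eta A\delta/2$. Lemma \ref{local} and \eqref{count} now give \eqref{robin}.

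Put $A'=(1-4\eta)A$, define $b$ by $Q_{A'}(b)-Q_{A'}(b_0)=\tau$, and let
\[
\Psi=\int_{b_0}^bB_{r,h}\,\dif Q_{A'}(r).
\]
This is a barrier of type $\tau$. On $\R$ we have $h|\nabla\Psi|\le\Psi$, and $\Psi_y$ vanishes on $[-b_0,b_0]$. The derivative of $Q_{A'}$ is $O(\e^r(1+r)^{-1/2})$. So, by \eqref{B2} and \eqref{abel}, for $x>b_0$,
\begin{align*}
\Psi_y(\pm x)&\le\pi A'\e^x+Ch^{1/4}\int_0^x\sqrt{\frac x{1+r}}\,\frac{\e^r\,\dif r}{(x-r)^{3/4}}\\
&\le(\pi A'+Ch^{1/4})\e^x.
\end{align*}
As $h\to0$, the point given by Lemma \ref{touch} satisfies \eqref{conditions} for large $T$. By \eqref{robin}, $\sup_\R u\le\sup_\R\Psi+\log\log T$. By \eqref{B1} and \eqref{Phi}, and since $Q_{A'}(b_0)=o(T)$,
\begin{align*}
\sup_\R\Psi&\le\Phi_{A'}\big(\tau+Q_{A'}(b_0)\big)+O_\eta(\varepsilon T\log\log T)\\
&=\Phi_A(T)-T\log(1-4\eta)+o(T)+O_\eta(\varepsilon T\log\log T).
\end{align*}
Apply Lemma \ref{reduction}. Since $\varepsilon\to0$, we get (b). Under the hypothesis of (c), $\varepsilon\log\log T\to0$, and we conclude by letting $\eta\to0$.
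\end{proof}

\section{A finer formula when $\pi_K$ has bounded remainder}\label{sec bounded}

The next result applies to $K=\N$, and to every non-empty finite union of infinite arithmetic progressions.

\begin{theorem}\label{bounded}
If $\pi_K(x)=Ax+O(1)$ with $A>0$, then, as $T\to\infty$,
\[
\lambda_K(T)=T^{O(1)}\e^{-2\Phi_A(T)}.
\]
\end{theorem}

\begin{proof}
The upper bound for $\lambda_K$ was obtained with \eqref{lower}. For the lower bound, we interpolate along sequences in the support of $\mu_K$ and then average.

For large $\tau$, define $b$ by $Q_A(b)=\tau$, and set
\[
v=\int_{[0,b]}\Re g_r\,\dif Q_A(r)\in\mathcal P_\tau.
\]
By \eqref{g},
\begin{equation}\label{v bounds}
\tau|y|\le v(z)\le\tau|y|+\Phi_A(\tau).
\end{equation}
By \eqref{abel}, $\nu$ has density $A\e^t$ on $(0,b]$. Beyond $b$ its density is positive and decreasing. In particular, it never exceeds $A\min(\e^t,\e^b)$.

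Let $n_1<n_2<\cdots$ be the elements of $K\setminus\{1\}$, so that $n_i=i/A+O(1)$. For $\theta\in[0,1)$ and $j\ge1$, define
\[
\nu(t_j)=j+\theta,\qquad i_j=\lfloor A(\e^{t_j}-1)\rfloor\ge j,\qquad\gamma_j=\log n_{i_j}.
\]
The bound on the density gives $A(\e^{t_{j+1}}-\e^{t_j})\ge\max(1,\e^{t_j-b})$, whence $i_{j+1}-i_j\ge\frac12\e^{t_j-b}$. Also $\e^{\gamma_j}=\e^{t_j}+O(1)$. It follows that $\gamma_{j+1}-\gamma_j\gtrsim\e^{-b}$ and $\nu(\gamma_j)=j+O(1)$. Thus $\Gamma=(\gamma_j)$ satisfies \eqref{discrepancy} with $D$ independent of $\tau$ and $\theta$. Moreover, the zeros $\pm\gamma_j$ of $S$ are separated by at least $Y=\tau^{-2}$.

If $x\in\R$ is at distance at least $Y/2$ from the zeros, then the separation gives
\[
\Big|\frac{S(x+\im Y)}{S(x)}\Big|^2=\prod_{\gamma\in\pm\Gamma}\Big(1+\frac{Y^2}{(x-\gamma)^2}\Big)\lesssim1.
\]
In the same way, $|S(\gamma+\im Y)|\lesssim Y|S'(\gamma)|$ at each zero. By Lemma \ref{atom} and \eqref{v bounds}, for all $w=x+\im Y$ with $x\in\R$,
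\begin{equation}\label{cardinal}
\Big|\frac{S(w)}{S'(\gamma)(w-\gamma)}\Big|\lesssim\e^{\Phi_A(\tau)}\Big(2+\frac{|x-\gamma|}Y\Big)^{7D}.
\end{equation}
The same facts give $|S(z)|\ge c_\tau\e^{\tau|y|}(1+|z|)^{-7D}$ on the boundaries of squares centred at $0$ whose vertical sides pass midway between consecutive zeros.

Now put $p=7D+2$ and $\tau=T+p$, and let $f\in\PW_T$. The integrals of
\[
\frac{f(z)\sinc^p(z-w)}{S(z)(z-w)}
\]
around these squares tend to zero. By the residue theorem and \eqref{cardinal},
\[
|f(x+\im Y)|\le T^C\e^{\Phi_A(\tau)}\sum_{\gamma\in\pm\Gamma}\frac{|f(\gamma)|}{(1+|x-\gamma|)^2}.
\]
We apply the Cauchy--Schwarz inequality and integrate in $x$. Since $\|f\|_2\le\e^{TY}\|f(\cdot+\im Y)\|_2$ and $\Phi_A(\tau)=\Phi_A(T)+O(\log T)$, we get
\[
\|f\|_2^2\le T^C\e^{2\Phi_A(T)}\sum_{\gamma\in\pm\Gamma}|f(\gamma)|^2.
\]
Finally, integrate over $\theta$. The set of $\theta$ for which $\log n_i\in\Gamma$ has measure at most
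\[
\nu\big(\{t:i\le A(\e^t-1)<i+1\}\big)\le\frac{A\e^b}i\lesssim\frac{T^2}{n_i}.
\]
Hence $\|f\|_2^2\le T^C\e^{2\Phi_A(T)}\int|f|^2\dif\mu_K$.
\end{proof}

\section{Remarks on the hypotheses of Theorem \ref{fixed}}\label{sec examples}

Here we show that the upper constant in Theorem \ref{fixed}(a) must depend on $K$, and that $o$ cannot be replaced by $O$ in Theorem \ref{fixed}(c).

\begin{theorem}\label{examples}
Let $C_0>0$. There is a set $K$ of positive lower density such that, for all large $T$,
\[
-\log\lambda_K(T)\ge2T\log T+C_0T\log\log T.
\]
There is also a set $K$ with $\pi_K(x)=x/2+O(x/\log\log x)$ such that, for all large $T$,
\[
-\log\lambda_K(T)\ge2T\log T+T\log\log T+C_0T.
\]
\end{theorem}

\begin{proof}
Fix a large $p$. Let $\beta(\xi)=p$ for the first set, and $\beta(\xi)=p/\log\xi$ for the second. Put $\xi_1=3$ and $\xi_{j+1}=\xi_j+\beta(\xi_j)$, and let $K$ consist of the integers in the right halves of the intervals $[\e^{\xi_j},\e^{\xi_{j+1}}]$. Then $\pi_K$ has the stated behaviour. The logarithm maps the open left halves to intervals $J_j$, with $|J_j|\ge\beta(\xi_j)/2$, which do not meet the support of $\mu_K$.

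Let $v_1$ and $b$ be given by Lemma \ref{green} for the set $\N$ and $\tau=T/2-9$. Then
\begin{equation}\label{v1}
Tb/2\ge v_1(0)\ge\Phi_1(T/2)-O(\log T),
\end{equation}
and so $b\simeq\log T$. Let $\mathcal J$ be the family of those $J_j$ which lie in $(b+1,2b)$. Let $E$ be the set $\{x\in\R:|x|\ge b\}$ with the intervals $\pm J$, $J\in\mathcal J$, removed. Let $v_2\in\mathcal P_1$ be the Martin function of $\C\setminus E$, that is, $|y|$ plus the Green potential of the measure $\dif x/\pi$ on $\R\setminus E$. It is continuous and non-negative, harmonic off $E$, zero on $E$, and equal to $|y|+O(1)$.

By the maximum principle, $v_2\le\Re g_{2b}\le2b+|y|$. Each point of $E$ is an endpoint of a segment in $E$ of length $\simeq1/\log b$. The square root estimate for harmonic measure in a disc slit along a radius therefore gives $v_2(x+\im Y)\lesssim b\sqrt{Y\log b}$ for $x\in E$ and $Y=T^{-3}$. In view of \eqref{small}, Lemma \ref{test} applies to $K$ and $v=v_1+Tv_2/2$, with $n_\Gamma=\lfloor\nu\rfloor$ and $D=\eta=W=1$. Put $w=v_2-\Re g_b$. By \eqref{v1} and \eqref{Phi},
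\begin{equation}\label{gain}
-\log\lambda_K(T)\ge2T\log T+T\log\log T+Tw(0)-CT
\end{equation}
for large $T$, with $C$ independent of $p$.

It remains to estimate $w(0)$. The function $w$ is bounded and harmonic in $\Omega_b$, with boundary values $v_2\ge0$. So $w\ge0$. Let $J=(x_1-r,x_1+r)\in\mathcal J$, and put $s_J=x_1+r$ and $\rho=s_J/\sqrt{s_J^2-b^2}$. The bounded function
\[
w(z)-\rho\big(\Re g_r(z-x_1)-|y|\big)
\]
is superharmonic off $\R\setminus J$, since its upper normal derivative on $J$ is $\rho-x/\sqrt{x^2-b^2}\le0$. It is non-negative on $\R\setminus J$. Hence $w(x)\ge\rho\sqrt{r^2-(x-x_1)^2}$ on $J$. Integrating against the harmonic measure of $\Omega_b$ at $0$, we find that, for large $T$,
\[
w(0)=\int_{|x|>b}\frac{b\,w(x)\,\dif x}{\pi|x|\sqrt{x^2-b^2}}\ge\sum_{J\in\mathcal J}\frac{|J|^2}{24(s_J-b)}\ge c\,\beta(b)\log b,
\]
with an absolute constant $c>0$. Since $\log b\sim\log\log T$, both assertions follow from \eqref{gain} when $p$ is large enough.
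\end{proof}

\section{Concluding remarks}\label{concluding}

Let $\mathscr H^2_K$ be the space of Dirichlet series $F(s)=\sum_{n\in K}a_nn^{-s}$ with $\|F\|^2=\sum|a_n|^2<\infty$. Its connection with $\ZK$ was observed in \cite{olsen10,os}. The real-linear map $\mathcal A:F\mapsto\Re F(1/2+\im t)|_I$ satisfies $\mathcal A\mathcal A^*=\pi\ZK$ on real-valued functions. Consequently, $1/(\pi\lambda_K(T))$ is the least $C$ such that every real $g\in L^2(I)$ equals $\mathcal AF$ for some $F\in\mathscr H^2_K$ with $\|F\|^2\le C\|g\|^2$. Theorems \ref{main} to \ref{bounded} thus give the cost of prescribing the real part of such a Dirichlet series on a segment of the critical line.

For $K=\N$, this constant agrees, up to an absolute factor, with the constant $C_I$ of \cite[Theorem 1]{os}, and \eqref{osbound} is the estimate given there. By Theorem \ref{bounded} and \eqref{Phi},
\[
C_I=|I|^{O(1)}\e^{2\Phi_1(|I|/2)}=\Big((1+o(1))\frac{|I|\sqrt{\log|I|}}{2\e\sqrt{2\pi}}\Big)^{|I|}.
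\]
We have not determined the power of $T$ in Theorem \ref{bounded}, nor the second term in the asymptotics of Theorem \ref{main}.

\end{document}
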